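\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{api}[algorithm]{API}

\newcommand{\bld}[1]{{\boldmath\textbf{#1}\unboldmath}}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\shift}[1]{\texttt{shift}\langle#1\rangle}
\newcommand{\call}[1]{\texttt{call}\langle#1\rangle}
\newcommand{\reduce}[1]{\texttt{reduce}\langle#1\rangle}
\newcommand{\sstart}{s_{\textup{start}}}
\newcommand{\tm}[1]{\text{\upshape\texttt{#1}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
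\newcommand{\e}{\mathbf{e}}
\newcommand{\free}{K\langle\!\langle x_0,x_1\rangle\!\rangle}

\title{Generic parsing: an unconditional, nearly cubic lower bound for left-to-right context-free parsers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Left-to-right parsers for general context-free grammars take essentially cubic time,
while Valiant's algorithm, which sees the whole input at once, is polynomially faster.
We prove that no parser working for arbitrary, not necessarily commutative weights can close this gap.
For one fixed grammar with five nonterminals,
reporting the weights of all prefixes with lookahead $\lambda$ requires $n^{3-o(1)}/\lambda$ operations on weights.
This holds even if the parser may subtract, invert, multiply by scalars from any field,
and perform all other computation for free.
The bound needs no hardness hypothesis, and its exponent is optimal for all $\lambda\leqslant n^{0.32}$.
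The proof surrounds a matrix-vector product with three palindromes,
and uses the recent Euclidean pricing theorem for tensors to show that cancellation cannot get around them.
\end{abstract}

\section{Introduction}

General context-free parsers come in two kinds.
Those used in practice, such as Earley's algorithm~\cite{earley}, GLR~\cite{tomita}, and Herman's relational parsing~\cite{herman},
consume the input one symbol at a time, and are cubic in the worst case.
Valiant's algorithm~\cite{valiant} takes time $O(n^{\omega+\varepsilon})$, with $\omega<2.372$ the exponent of matrix multiplication,
but it has to see long stretches of the input before working on them.
Fifty years after its discovery, one would like to know whether the two advantages can be combined.

Lower bounds have had little to say about this.
The known reductions do not distinguish the two kinds of parsers,
and the unconditional bounds for left-to-right recognition do not exceed $n^2$.
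Arguments which forbid cancellation are of no help either, as they exclude fast matrix multiplication from the start.
The basic difficulty is that a fixed grammar and an input of length $n$ carry only $O(n)$ bits,
so the $n^2$ entries of a parsing chart cannot be treated as independent unknowns.

We settle the question for \bld{generic parsers}: those which compute the total weight of all parses
without knowing what the weights are.
Semiring parsers~\cite{goodman,herman} that keep their factors in order are generic, and so is Valiant's algorithm with weights.
The model, defined in Section~\ref{sec:model}, allows subtraction and inversion, and charges only for operations on weights.
Our main result is that a generic parser with lookahead $\lambda$ needs
\[
  \frac{n^3}{\lambda\cdot 2^{O(\sqrt{\log n\log\log n})}}
\]
such operations, for one fixed grammar.
Within a single model which contains both kinds of parsers, left-to-right parsing is therefore polynomially harder than parsing with the whole input in view.

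The grammar is presented in Section~\ref{sec:grammar}.
After a preamble, each further $O(\log n)$ input symbols ask for a new product of a large matrix and a vector.
The entries of the matrix are far from independent: each is simply a pair of binary names.
What makes the product hard is that the matrix entries, the vector entries, and the results are each wrapped in a sum of palindromes.

In Section~\ref{sec:cuts} we split an arbitrary computation into terms,
each of which either respects the intended bracketing or tears one of the palindromes apart.
Section~\ref{sec:prices} shows that terms of the second kind are useless, even though they may cancel against the others.
Its tool is the Euclidean pricing theorem of OpenAI, which has recently given exponential lower bounds for noncommutative circuits~\cite{raz}.
We apply it at two different scales at once, and this is what yields the exact exponent.

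Section~\ref{sec:complexity} derives the lower bound and matches it by an algorithm for all $\lambda\leqslant n^{0.32}$.
It also shows, by an elementary count, that without subtraction no amount of lookahead helps.
Section~\ref{sec:related} discusses earlier work and the limits of the result.
In particular, we prove nothing about Boolean recognition, or about algorithms that exploit commutativity of the weights.

\section{Generic parsing}
\label{sec:model}

Following~\cite{herman}, we describe grammars by networks and attach weights to their transitions.

\begin{definition}
  A \bld{recursive transition network} has finitely many states, among them $\sstart$, and finitely many transitions.
  These act on a stack of states, written with its top on the left:
  \begin{itemize}
    \item $\shift{s,a,t}$ turns $s\sigma$ into $t\sigma$ and consumes the input symbol $a$,
    \item $\call{s,u,t}$ turns $s\sigma$ into $ut\sigma$,
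    \item $\reduce{s}$ turns $s\sigma$ into $\sigma$.
  \end{itemize}
  A \bld{run} from $s$ on a string $\alpha$ is a sequence of transitions which consumes $\alpha$ and turns the stack $s$ into the empty one.
  It is \bld{accepting} if $s=\sstart$.
  The network is \bld{finitely ambiguous} if each string has finitely many accepting runs.
\end{definition}

A context-free grammar becomes a network by laying out each production as a path from the state of its nonterminal.
Accepting runs are then the left-to-right traversals of parse trees.

Fix a field $K$.
Let $\A$ be an associative $K$-algebra with unit, and let each transition $\delta$ have a \bld{weight} $\val{\delta}\in\A$.
The \bld{value} of a string is the sum of $\val{\delta_1}\cdots\val{\delta_t}$ over its accepting runs $\delta_1\cdots\delta_t$.
The order of the factors matters.
For example, when the weights are distinct noncommuting variables, the value lists all parses of the string.

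\begin{api}\label{api:weights}
  Operations on weights, for $f,g\in\A$ and $\xi,\eta\in K$.
  \begin{itemize}
    \item $\texttt{one}()$ and $\texttt{weight}(\delta)$ return $1$ and $\val{\delta}$,
    \item $\texttt{combine}(\xi,f,\eta,g)$ returns $\xi f+\eta g$,
    \item $\texttt{multiply}(f,g)$ returns $fg$,
    \item $\texttt{invert}(f)$ returns $f^{-1}$, or reports that there is none,
    \item $\texttt{is-zero}(f)$ tells whether $f=0$.
  \end{itemize}
\end{api}

\begin{definition}
  A \bld{generic parser} for a finitely ambiguous network is a procedure which is told the input length $n$,
  reads the input symbols in order, and accesses $\A$ only through API~\ref{api:weights}.
  For every $\A$ and all weights, it must report the values of all prefixes of the input.
  It has \bld{lookahead $\lambda$} if it reports the value of the prefix of length $i$ before reading symbol $i+\lambda$.
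\end{definition}

Thus $\lambda=1$ means strictly left-to-right parsing, and $\lambda=n$ means that the whole input is available.
Nothing else is restricted: the parser may be different for each $n$, and may use unlimited time and memory in choosing its next call.
We refer to calls of \texttt{multiply} and \texttt{invert} as \bld{products}.
Our lower bound counts only products, while our upper bound counts all calls.
All logarithms are binary.

\section{Grammar}
\label{sec:grammar}

Our grammar $\G$ has the seven terminals $\tm0$, $\tm1$, $\tm*$, $\tm:$, $\tm[$, $\tm]$, $\tm\#$, and the following productions:
\begin{align*}
  S &\to Z\ \tm[\ W\ Q\ W\ \tm]\ Z,\\
  Q &\to \tm*_0\ Q\ \tm*_0 \quad|\quad \tm*_1\ Q\ \tm*_1 \quad|\quad \tm:\ P\ \tm:\ P\ \tm:\ ,\\
  P &\to \tm*_0\ P\ \tm*_0 \quad|\quad \tm*_1\ P\ \tm*_1 \quad|\quad W\ \tm]\ Z\ \tm\#\ Z\ \tm[\ W,\\
  W &\to \tm0_0\ W \quad|\quad \tm1_1\ W \quad|\quad \epsilon,\\
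  Z &\to t\ Z \quad|\quad \epsilon \qquad\text{for each terminal } t\neq\tm\#.
\end{align*}
The subscripts are not part of the input.
A subscript $i$ says that the corresponding shift has weight $x_i$; all other transitions have weight $1$.
We take $\A=\free$, the algebra of power series in two noncommuting variables,
and identify binary words with monomials in $x_0,x_1$.
The reversal of a word $p$ is written $\bar p$.
Every recursive production consumes a terminal, so $\G$ is finitely ambiguous.

Let $k$ be a large integer, and put
\[
  N=2^k,\qquad \ell=240k.
\]
For binary words $c,c'$, let $B(c,c')$ be the \bld{block} $\tm[\,c\,\tm*^\ell\,\tm:\,\tm*^\ell\,c'\,\tm]$.
Let $\Lambda$ be the concatenation of the $N$ blocks $B(a,a)$ with $a\in\{0,1\}^k$.
For a binary word $c$, define
\[
  F_c=\sum_{a,b\in\{0,1\}^k}\ \sum_{p,q,r\in\{0,1\}^\ell} a\ r\ p\ a\,b\ \bar p\ q\ b\,c\ \bar q\ \bar r .
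\]

\begin{proposition}\label{prop:value}
  Let $X$ be a concatenation of blocks and colons.
  The value of $\Lambda\tm\#\Lambda\tm\#X$ is the sum of $F_c\cdot c'$ over all occurrences of blocks $B(c,c')$ in $X$.
\end{proposition}
\begin{proof}
  Expanding $S$, $Q$ and $P$ gives exactly the sentential forms
  \[
    Z\,\tm[\,W\tm*^{i}\tm:\tm*^{j}W\,\tm]\,Z\ \tm\#\
    Z\,\tm[\,W\tm*^{j}\tm:\tm*^{m}W\,\tm]\,Z\ \tm\#\
    Z\,\tm[\,W\tm*^{m}\tm:\tm*^{i}W\,\tm]\,Z .
  \]
  Each bracketed part must match a whole block.
  These are some $B(a,a)$ in the first $\Lambda$, some $B(b,b)$ in the second, and some $B(c,c')$ in $X$.
  Any such choice forces $i=j=m=\ell$ and determines the derivations of all $W$ and $Z$.
  It remains to choose the subscripts $r$ for $Q$, and $p,q$ for the two occurrences of $P$.
  Reading the weights from left to right gives $a\,r\,p\,a\,b\,\bar p\,q\,b\,c\,\bar q\,\bar r\,c'$.
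\end{proof}

The natural way to compute $F_c$ is to prepare the matrix $M_{ab}=\sum_p p\,a\,b\,\bar p$,
and, once $c$ is known, to multiply it by the vector with entries $\sum_q q\,b\,c\,\bar q$.
This takes $N^2$ products for each $c$.
Without the palindromes, the sums over $a$ and $b$ would factor, and could be computed once and for all.
We therefore call the $6\ell$ positions occupied by $p,q,r$ and their reversals the \bld{guards}.

\section{Cuts}
\label{sec:cuts}

Fix the lengths of $c$ and $c'$, and let $d$ be the degree of $F_c\cdot c'$.
Its monomials have positions $1,\dots,d$, and we write $(i,j]$ for $\{i+1,\dots,j\}$.
We name the following parts of a monomial:
\[
  \underbrace{a}_{\text{head}}\ r\ p\
  \underbrace{a\ b}_{\text{left core}}\ \bar p\ q\
  \underbrace{b\ c}_{\text{right core}}\ \bar q\ \bar r\
  \underbrace{c'}_{\text{tail}} .
\]
Let the left core occupy $(u,u']$ and the right core $(v',v]$.

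\begin{definition}
  A \bld{cut} is a triple of integers $(i,m,j)$ with
  \[
    0\leqslant i\leqslant u<m<v\leqslant j\leqslant d.
  \]
  It is \bld{clean} if $k\leqslant i$, $u'\leqslant m\leqslant v'$ and $j\leqslant d-|c'|$.
\end{definition}

There are at most $d^3$ cuts.
For a clean cut, $(i,m]$ consists of the left core and some guards, and $(m,j]$ consists of the right core and some guards.

A \bld{computation} is a finite sequence of series in $\free$ which starts with $1,x_0,x_1$ and continues by linear combinations, multiplications and inversions.
Each product has a \bld{pair}: $(g,h)$ for the multiplication $gh$, and $(g,g^{-1})$ for the inversion of $g$.
Let $f_t$ denote the homogeneous part of degree $t$ of a series $f$.
Its coefficients form a tensor with $t$ binary indices.
We write $f[i,j]$ for the tensor $f_{j-i}$ with its indices named by $(i,j]$.

\begin{lemma}[Decomposition]\label{lem:decomposition}
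  Every member $f$ of a computation satisfies
  \[
    f[0,d]=\sum_{\tau=(i,m,j)}\ \sum_{(g,h)} g[i,m]\otimes h[m,j]\otimes\Gamma_{\tau,g,h},
  \]
  where $\tau$ ranges over the cuts, $(g,h)$ over the pairs of the computation,
  and $\Gamma_{\tau,g,h}$ is some tensor on the positions outside $(i,j]$.
\end{lemma}
\begin{proof}
  First, for each member $f$ and each $t\geqslant2$, the part $f_t$ lies in
  \[
    E_t=\operatorname{span}\{g_{t'}h_{t-t'}:\ (g,h)\text{ is a pair},\ 0<t'<t\}.
  \]
  This follows by induction along the computation.
  It is clear for $1,x_0,x_1$ and for linear combinations.
  For a pair $(g,h)$ we have
  \[
    (gh)_t\equiv g_0h_t+g_th_0\pmod{E_t},
  \]
  with $g_0,h_0\in K$. This settles a multiplication.
  If $h=g^{-1}$, then the left side is zero and $g_0\neq0$, so $g_t\in E_t$ implies $h_t\in E_t$.

  Next we show, for every member $f$ and every interval $(i,j]\supseteq(u,v]$ of positions,
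  that $f[i,j]$ is a sum of terms of the required form, with all positions taken within $(i,j]$.
  We use induction on $j-i$.
  By the above, $f[i,j]$ is a linear combination of tensors $g[i,m]\otimes h[m,j]$ with $i<m<j$.
  If $u<m<v$, such a tensor already has the required form.
  If $m\geqslant v$, apply the induction hypothesis to $g[i,m]$ and absorb $h[m,j]$ into the outer tensors $\Gamma$.
  The case $m\leqslant u$ is symmetric.

  Finally, take $(i,j]=(0,d]$, and merge the terms having the same cut and pair by adding their outer tensors.
\end{proof}

To describe what goes wrong with an unclean cut, let $\e_1,\dots,\e_4$ be the standard basis of $\mathbb{R}^4$,
and give each guard position $t$ a unit vector $y_t$ according to the table
\[
  \begin{array}{c|cccccc}
    t\text{ lies in} & r & p & \bar p & q & \bar q & \bar r\\ \hline
    y_t & -\e_1 & \e_2 & -\e_2 & \e_3 & -\e_3 & \e_1
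  \end{array}
\]
The two occurrences of each guard bit get opposite vectors.
The \bld{charge} of an interval is the sum of $y_t$ over its guard positions.

\begin{lemma}\label{lem:charge}
  If a cut $(i,m,j)$ is not clean, then the charge of $(i,m]$ or of $(m,j]$ has norm at least $\ell$.
\end{lemma}
\begin{proof}
  Let $\varphi(t)$ be $\ell\e_1$ plus the charge of $(0,t]$, so that charges of intervals are differences of values of $\varphi$.
  For every cut, the coordinates of $\varphi$ satisfy
  \[
    \varphi_3(i)=0,\qquad \varphi_1(m)=0,\qquad \varphi_2(j)=0.
  \]
  There are four ways not to be clean.
  If $i<k$, then $\varphi_1(i)=\ell$, and if $m>v'$, then $\varphi_3(m)=\ell$; in both cases take $(i,m]$.
  If $m<u'$, then $\varphi_2(m)=\ell$, and if $j>d-|c'|$, then $\varphi_1(j)=\ell$; in both cases take $(m,j]$.
\end{proof}

\section{Prices}
\label{sec:prices}

A term with an unclean cut has abnormally low matrix rank across one of the three palindromes.
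A term with a clean cut has low rank between the left core and the other names.
These are ranks with respect to different partitions of the indices, and we need a single measure which controls a sum of all such terms.

\subsection{Placed tensors}

A \bld{placed tensor} is a tensor over $K$ each of whose indices is assigned a point of a Euclidean space.
Several indices may share a point.
A \bld{local map} is a linear map applied to the joint space of all indices at one point.
A \bld{wire} of dimension $D$ is the $D\times D$ identity matrix, with its two indices placed at two points.
The following theorem is due to OpenAI. We use it as stated by Raz~\cite[Definition~4.6, Theorems~1 and~2]{raz}.
It is the only outside result needed for our lower bounds.

\begin{theorem}[Euclidean pricing]\label{thm:pricing}
  For every field $K$ and every Euclidean space there is a \bld{price} $H$, defined on all placed tensors,
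  which is $-\infty$ on zero tensors, is a nonnegative real number otherwise, and has the following properties.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item $H(T\otimes T')=H(T)+H(T')$.
    \item Local maps do not increase the price.
    \item A wire of dimension $D$ between $z$ and $z'$ has price $\|z-z'\|\log D$.
      A nonzero tensor with all indices at one point has price $0$.
    \item If $T_1,\dots,T_t$ have the same indices, placed in the same way at a set $\Sigma$ of points, then
      \[
        H(T_1+\dots+T_t)\leqslant\max_i H(T_i)+w(\Sigma)\log t,
      \]
      where $w(\Sigma)=\sqrt{2\pi}\ \mathbb{E}\max_{z\in\Sigma}\langle\gamma,z\rangle$ for a standard Gaussian vector $\gamma$.
  \end{enumerate}
\end{theorem}

We work in $\mathbb{R}^4$, where $\mathbb{E}\|\gamma\|\leqslant2$.
Thus $w(\Sigma)\leqslant6R$ whenever $\Sigma$ lies within distance $R$ of the origin.
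All our upper bounds on prices come from the next lemma, which is inequality~(8) of~\cite{raz}.

\begin{lemma}[Routing]\label{lem:routing}
  Let each index $t$ of a tensor $T$ have dimension $D_t$ and be placed at $z_t$.
  Suppose that the indices are split into two sets $I,I'$, and that $T$ has rank at most $\rho\geqslant1$ as a matrix between them.
  Then, for any two points $z,z'$,
  \[
    H(T)\leqslant\|z-z'\|\log\rho+\sum_{t\in I}\|z_t-z\|\log D_t+\sum_{t\in I'}\|z_t-z'\|\log D_t .
  \]
\end{lemma}
\begin{proof}
  The right side is the price of a tensor product of wires:
  one of dimension $\rho$ from $z$ to $z'$, one of dimension $D_t$ from $z$ to $z_t$ for each $t\in I$, and likewise from $z'$ for each $t\in I'$.
  Write $T=\sum_{\nu=1}^\rho A_\nu\otimes A'_\nu$.
  Contract the first wire and the wires of $I$, at their ends in $z$, with the array $(A_\nu)_\nu$.
  Do the same at $z'$ with $(A'_\nu)_\nu$.
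  These are local maps, and they leave $T$.
\end{proof}

\subsection{Queries}

We now show that a new $F_c$ is expensive, however the parser has prepared for it.
In this subsection $|c|=6k$ and the tail is empty, so $d=10k+6\ell=O(k)$.

\begin{proposition}\label{prop:query}
  There is an absolute constant $\kappa$ such that the following holds for all sufficiently large $k$.
  Let $\C$ be a set of $N^4$ binary words of length $6k$.
  Suppose that one computation with at most $N^4$ products can be continued, separately for each $c\in\C$,
  so as to reach $F_c$ with at most $s\geqslant1$ further products.
  Then
  \[
    s\geqslant N^2\cdot2^{-\kappa\sqrt{k\log k}}.
  \]
\end{proposition}
\begin{proof}
  We may assume that $s\leqslant N^2$.
  Add an index of dimension $N^4$, called the \bld{selector}, with basis vectors $\chi_c$ for $c\in\C$, and consider
  \[
    T=\sum_{c\in\C}\chi_c\otimes F_c[0,d].
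  \]
  Apply Lemma~\ref{lem:decomposition} to each $F_c$, within its own continuation.
  Call a pair \bld{old} if it comes from the common computation, and \bld{new} otherwise.
  Collecting the terms by their cut and by the kind of their pair, we obtain
  \begin{equation}\label{eq:split}
    T=\sum_\tau\left(T^{\textup{old}}_\tau+T^{\textup{new}}_\tau\right),
  \end{equation}
  a sum of at most $2d^3$ tensors.

  Let $R=\sqrt{k/\log k}\geqslant1$, and place the indices as follows:
  \begin{itemize}
    \item each guard position $t$ at $Ry_t$,
    \item the head and the right core at $0$,
    \item the left core and the selector at $\e_4$.
  \end{itemize}
  Each guard is at distance $R$ from $0$, and at distance $\sqrt{R^2+1}\leqslant R+1/(2R)$ from $\e_4$.

  \medskip\noindent
  \bld{Claim 1: $H(T)\geqslant6\ell R+6k$.}
  The tensor $T$ is a tensor product of the following factors.
  Each of the $3\ell$ guard bits gives a binary wire of length $2R$.
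  Each of the $2k$ bits of $a$ and $b$ gives a binary wire between $0$ and $\e_4$.
  The last factor is $\sum_{c\in\C}\chi_c\otimes c$, which a local map at $0$ turns into a wire of dimension $N^4$ and length $1$.
  The claim follows from properties (i)--(iii).

  \medskip\noindent
  \bld{Claim 2: if $\tau$ is not clean, then $T^{\textup{old}}_\tau$ and $T^{\textup{new}}_\tau$ have price at most $6\ell R$.}
  Let $I$ be the interval given by Lemma~\ref{lem:charge}, and let $\theta$ be the unit vector in the direction of its charge.
  Each of the two tensors is a sum of at most $N^4\cdot N^4$ terms,
  and each term has rank at most one between $I$ and the remaining indices.
  Apply Lemma~\ref{lem:routing} with $\rho=N^8$, $z=R\theta/6$ and $z'=0$.

  A guard outside $I$ contributes $R$. A guard $t\in I$ contributes
  \[
    R\sqrt{1-\tfrac13\langle y_t,\theta\rangle+\tfrac1{36}}\ \leqslant\ R\left(1-\tfrac16\langle y_t,\theta\rangle+\tfrac1{72}\right).
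  \]
  As the inner products sum to at least $\ell$, all guards together contribute at most
  \[
    6\ell R-\frac{\ell R}6+\frac{6\ell R}{72}=6\ell R-20kR.
  \]
  The other indices are $10k$ binary positions and the selector, so the logarithms of their dimensions sum to $14k$.
  Each lies within distance $1+R/6\leqslant7R/6$ of both $z$ and $z'$.
  Together with the term $\|z-z'\|\log\rho$, they contribute at most
  \[
    \frac{7R}6\cdot14k+\frac R6\cdot8k<20kR .
  \]

  \medskip\noindent
  \bld{Claim 3: if $\tau$ is clean, then $H(T^{\textup{old}}_\tau)\leqslant6\ell R+3\ell/R+5k$.}
  Let $\tau=(i,m,j)$.
  For an old pair $(g,h)$, the factor $h[m,j]$ does not depend on $c$.
  Hence $T^{\textup{old}}_\tau$ has rank at most $N^4$ between $I=(m,j]$ and the remaining indices.
  Apply Lemma~\ref{lem:routing} with $z=0$ and $z'=\e_4$.
  The rank contributes $4k$, and the guards at most $6\ell R+3\ell/R$.
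  The right core lies in $I$, while the left core and the selector lie outside it, so these contribute nothing.
  The head contributes $k$.

  \medskip\noindent
  \bld{Claim 4: if $\tau$ is clean, then $H(T^{\textup{new}}_\tau)\leqslant6\ell R+3\ell/R+4k+\log s$.}
  This time let $I$ consist of the selector and $(i,m]$.
  The tensor is a sum of at most $N^4s$ terms, each having a factor $\chi_c\otimes g[i,m]$ on $I$.
  Apply Lemma~\ref{lem:routing} with $\rho=N^4s$, $z=\e_4$ and $z'=0$.
  The guards again contribute at most $6\ell R+3\ell/R$.
  All other indices in $I$ are placed at $\e_4$, and all other indices outside $I$ at $0$, so they contribute nothing.

  \medskip\noindent
  \bld{Conclusion.}
  Apply property (iv) to~\eqref{eq:split}, use the four claims, and cancel $6\ell R$:
  \[
    6k\leqslant\max\{5k,\ 4k+\log s\}+\frac{3\ell}R+6R\log(2d^3).
  \]
  By the choice of $R$, the last two terms sum to at most $\kappa\sqrt{k\log k}$, for an absolute constant $\kappa$.
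  For large $k$ this is less than $k$, so the maximum cannot be $5k$.
  Therefore $\log s\geqslant2k-\kappa\sqrt{k\log k}$.
\end{proof}

The geometry explains why nothing is lost in the exponent.
A clean cut may distribute the guards between its parts in many ways.
However, the guards lie far away, in directions orthogonal to the segment between $0$ and $\e_4$,
so it makes almost no difference to which end of that segment they are routed.

\section{Complexity}
\label{sec:complexity}

Throughout this section $n$ is large, and $k$ is the greatest integer with $3000\,k2^k\leqslant n$.
Thus $N=\Theta(n/\log n)$, and the string $\Lambda\tm\#\Lambda\tm\#\Lambda$ has length at most $n/2$.

\subsection{Lower bound}

\begin{theorem}\label{thm:main}
  Let $K$ be any field and let $1\leqslant\lambda\leqslant n$.
  Every generic parser for $\G$ with lookahead $\lambda$ makes at least
  \[
    \frac{n^3}{\lambda\cdot2^{O(\sqrt{\log n\log\log n})}}
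  \]
  products on some input of length $n$.
  Moreover, there is a distribution on inputs of length $n$ on which every such parser, even a randomized one that is allowed to err,
  with probability $1-o(1)$ either makes that many products or reports a wrong value.
\end{theorem}
\begin{proof}
  Use the algebra and weights of Section~\ref{sec:grammar}, and the input
  \[
    \Lambda\ \tm\#\ \Lambda\ \tm\#\ B(c_1,\epsilon)\ \tm:^{\lambda}\ B(c_2,\epsilon)\ \tm:^{\lambda}\ \cdots\ \tm:^{\lambda}\ B(c_t,\epsilon),
  \]
  padded with colons to length $n$.
  The words $c_i\in\{0,1\}^{6k}$ are independent and uniform, and $t$ is as large as the length permits.
  Each block has length $O(\log n)$, so $t\geqslant1$ and $t=\Omega(n/(\lambda\log n))$.
  Fix the random choices of the parser, if it makes any.

  \bld{Round $i$} starts when the parser reads the first symbol of $B(c_i,\epsilon)$,
  and lasts until the next round starts or the parser halts.
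  By Proposition~\ref{prop:value}, the prefix ending with this block has value $F_{c_1}+\dots+F_{c_i}$.
  Because of the colons, that value is due by the end of round $i$.
  If the reported values are correct, then by that time $F_{c_i}$ is a linear combination of computed series.

  Put $s=\lfloor\frac12N^2\,2^{-\kappa\sqrt{k\log k}}\rfloor$.
  Condition on $c_1,\dots,c_{i-1}$, which determine the computation preceding round $i$,
  and suppose that this computation has at most $N^4$ products.
  Call a word $c$ \bld{cheap} if, for $c_i=c$, round $i$ has at most $s$ products and ends with $F_c$ in the span of the computed series.
  By Proposition~\ref{prop:query}, fewer than $N^4$ of the $N^6$ words are cheap.

  The probability that some round starts after at most $N^4$ products and receives a cheap word is therefore at most $t/N^2=o(1)$.
  Outside this event, an execution with correct reports either makes more than $N^4\geqslant n^3$ products,
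  or makes more than $s$ products in each of the $t$ rounds.
  Since $ts\geqslant n^3/(\lambda\cdot2^{O(\sqrt{\log n\log\log n})})$, the theorem follows.
\end{proof}

\subsection{Upper bound}

To see that the dependence on $\lambda$ is right, we use a blocked chart parser in the style of Valiant.
It relies on the bound of~\cite{vxxz} for rectangular matrix multiplication:
over any field and for every $\varepsilon>0$, a $\mu\times\mu$ matrix can be multiplied by a $\mu\times\lceil\mu^{0.32}\rceil$ matrix
by a bilinear algorithm with $O(\mu^{2+\varepsilon})$ operations.
A bilinear algorithm keeps the entries of the first matrix to the left of those of the second, so it is valid over every $K$-algebra.

\begin{proposition}\label{prop:upper}
  For every finitely ambiguous network, every $\varepsilon>0$ and every $\lambda\leqslant n^{0.32}$,
  there is a generic parser with lookahead $\lambda$ making $O(n^{3+\varepsilon}/\lambda)$ calls to API~\ref{api:weights}.
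\end{proposition}
\begin{proof}
  Remove the states which occur in no accepting run.
  For an input $a_1\cdots a_n$, let $V_s(i,j)$ be the total weight of the runs from $s$ on $a_{i+1}\cdots a_j$.
  The values to be reported are $V_{\sstart}(0,j)$.
  The values $V_s(i,i)$ do not depend on $i$, and are computed once with $O(1)$ calls.
  For $i<j$ we have
  \[
    V_s(i,j)=\sum_{\delta=\shift{s,a_{i+1},t}}\val\delta\,V_t(i+1,j)
    +\sum_{\delta=\call{s,u,t}}\val\delta\sum_{m=i}^{j}V_u(i,m)\,V_t(m,j).
  \]
  Within one cell $(i,j)$, a $\call{s,u,t}$ makes $V_s$ depend on $V_t$ only if $u$ has a run on the empty string, and on $V_u$ only if $t$ has one.
  A cycle of such dependencies could be repeated inside an accepting run without consuming input, contrary to finite ambiguity.
  So a cell can be \bld{completed} with $O(1)$ calls, given the cell $(i+1,j)$ and the sums
  \[
    Y_{u,t}(i,j)=\sum_{i<m<j}V_u(i,m)\,V_t(m,j).
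  \]

  Split the positions $0,\dots,n$ into consecutive groups of $\lambda$, the last possibly shorter.
  As soon as the last symbol of a group $J$ has been read, complete the cells with both ends in $J$ directly, with $O(\lambda^3)$ calls.
  Then run Algorithm~\ref{alg:solve} on the interval of all positions before $J$, starting with empty sums.
  This gives lookahead $\lambda$.

  \begin{algorithm}\label{alg:solve}
    Completing the cells in $I\times J$.
    \begin{enumerate}
      \item If $|I|\leqslant\lambda$, take $j\in J$ in increasing order, and for each $j$ take $i\in I$ in decreasing order.
        Add to each $Y_{u,t}(i,j)$ its terms with $m\in I\cup J$, and complete $(i,j)$. Then return.
      \item Split $I$ into a left half $I_1$ and a right half $I_2$, and recurse on $I_2$.
      \item For all states $u,t$, add the matrix product $V_u(I_1,I_2)\,V_t(I_2,J)$ to $Y_{u,t}(I_1,J)$.
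      \item Recurse on $I_1$.
    \end{enumerate}
  \end{algorithm}

  On entry, the cells $(i,j)$ with $i>\max I$ and $j\in J$ are complete,
  and the sums for $I\times J$ contain exactly the terms with $\max I<m<\min J$.
  Both recursive calls preserve this invariant, which proves correctness.

  For one group, step~1 is executed $O(n/\lambda)$ times, at a total cost of $O(n\lambda^2)=O(n^2)$.
  A level of the recursion with intervals of length about $\mu$ has $O(n/\mu)$ matrix products.
  Cutting $J$ into strips of width $\lceil\mu^{0.32}\rceil$, we bound their total cost by
  \[
    O\!\left(\frac n\mu\Big(1+\frac{\lambda}{\mu^{0.32}}\Big)\mu^{2+\varepsilon/2}\right)
    =O\!\left(n^{1+\varepsilon/2}\big(\mu+\lambda\mu^{0.68}\big)\right)=O(n^{2+\varepsilon/2}).
  \]
  There are $O(\log n)$ levels and $O(n/\lambda)$ groups.
\end{proof}

\begin{corollary}
  For $0\leqslant\beta\leqslant0.32$, the optimal cost of generic parsing for $\G$ with lookahead $\lfloor n^\beta\rfloor$ is $n^{3-\beta\pm o(1)}$,
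  and no finitely ambiguous network has a larger exponent.
  In particular, the exponent of left-to-right generic parsing is exactly $3$.
\end{corollary}

\subsection{Parse forests}

The saving in Proposition~\ref{prop:upper} uses subtraction as well as lookahead.
For completeness, we show that the former is also necessary.
Take as weights the finite languages over $\{x_0,x_1\}$, with union as the sum and concatenation as the product.
A shared packed parse forest gives a computation of this kind, of proportional size.

\begin{proposition}\label{prop:forest}
  For some input of length $n$, computing its value under $\G$ from $\varnothing$, $\{\epsilon\}$, $\{x_0\}$ and $\{x_1\}$
  by unions and concatenations requires $\Omega(n^3/\log^6n)$ concatenations.
\end{proposition}
\begin{proof}
  Take $\Lambda\tm\#\Lambda\tm\#\Lambda$, padded with colons.
  By the proof of Proposition~\ref{prop:value}, its value is the language $L$ of all words
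  $a\,r\,p\,a\,b\,\bar p\,q\,b\,c\,\bar q\,\bar r\,c$ with $a,b,c\in\{0,1\}^k$ and $p,q,r\in\{0,1\}^\ell$.
  Such a word consists of $3k+3\ell$ free bits, each occurring twice.

  Consider a concatenation $gh$ of the computation and a cut $(i,m,j)$.
  Let $X$ be the set of words of length $m-i$ in $g$, and $X'$ the set of words of length $j-m$ in $h$.
  Let $\Gamma$ be the set of pairs $(\alpha,\alpha')$ with $|\alpha|=i$, $|\alpha'|=d-j$ and $\alpha XX'\alpha'\subseteq L$.
  We regard $X\times X'\times\Gamma$ as a subset of $L$.
  These subsets cover $L$: trace how a word was produced, descending as long as one operand supplies all the positions $(u,v]$.

  A bit whose two occurrences lie in different factors of $X\times X'\times\Gamma$ is constant on this set.
  For a clean cut, this applies to the $3k$ bits of $a,b,c$.
  For any other cut it applies to at least $\ell\geqslant3k$ guard bits, by Lemma~\ref{lem:charge},
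  since bits with both occurrences in an interval add nothing to its charge.
  Each subset thus has at most $|L|/N^3$ elements.
  There are at most $d^3=O(k^3)$ subsets per concatenation, so $\Omega(N^3/k^3)$ concatenations are needed.
\end{proof}

\section{Related work}
\label{sec:related}

Our result lies between parsing theory and algebraic complexity, and we mention only the closest work on either side.

\paragraph*{Semiring parsing}

Parsing over an abstract semiring was systematized by Goodman~\cite{goodman}.
Opedal et al.~\cite{opedal} give a recent treatment of Earley's algorithm which also considers noncommutative weights,
and Bened\'i and S\'anchez~\cite{benedi} adapt Valiant's algorithm to probabilities.

Our starting point was Herman's relational parser~\cite{herman}, from which we take the networks and their weights.
Herman suggests that a parser ignorant of its semiring cannot avoid roughly the operations that his performs,
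and asks whether his nested substitutions improve on shared packed parse forests~\cite{billot}.
Proposition~\ref{prop:forest} confirms the suggestion in the worst case,
and Theorem~\ref{thm:main} shows that for left-to-right parsing it survives the addition of subtraction and inversion.
Both concern the cost of evaluating a representation, and say nothing about its size before evaluation.

\paragraph*{Reductions}

Lee~\cite{lee} turns fast parsers into fast algorithms for Boolean matrix multiplication, using a grammar which grows with the input.
Abboud, Backurs and Vassilevska Williams~\cite{abv} obtain the bound $n^{\omega-o(1)}$ for a fixed grammar from the clique hypothesis.
That hypothesis has since been refuted, as noted in~\cite{bm}.
Neither reduction can separate left-to-right parsing from Valiant's algorithm, since both apply to parsers which see the whole input.

\paragraph*{Left-to-right recognition}

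Gallaire~\cite{gallaire} proved that on-line recognition of a context-free language can require $\Omega(n^2/\log n)$ steps of a multitape Turing machine.
On a random access machine, Dudek and Gawrychowski~\cite{dg} achieve time $n^3/2^{\Omega(\sqrt{\log n})}$ by a reduction to online Boolean matrix-vector multiplication.
Theorem~\ref{thm:main} shows that a polynomial improvement on their algorithm cannot be generic.

\paragraph*{Noncommutative circuits}

Nisan~\cite{nisan} introduced rank arguments for noncommutative formulas and applied them to palindromes.
Limaye, Malod and Srinivasan~\cite{lms} used products of palindromes against skew circuits.
Lemma~\ref{lem:decomposition} is a three-part variant of the decomposition of Hrube\v{s}, Wigderson and Yehudayoff~\cite{hwy}.
Charges are a vector form of the imbalance used by Limaye, Srinivasan and Tavenas~\cite{lst},
and Proposition~\ref{prop:forest} is a covering argument in the tradition of Jerrum and Snir~\cite{js}.

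The closest work is that of Raz~\cite{raz}, who derives exponential lower bounds for noncommutative circuits from Theorem~\ref{thm:pricing},
and credits Liu and Sra with earlier independent proofs of such bounds.
The antipodal placement of wires, Lemma~\ref{lem:routing}, and the displacement of an unbalanced part in Claim~2 all follow his argument.
A bound of the form $2^{\Omega(d)}$ gives only some power of $n$ when $d=\Theta(\log n)$, whereas we need the exact power.
Our additions are the use of guards to force a bracketing,
the placement at two scales which makes this forcing nearly lossless,
and the selector, which separates new work from old.

\paragraph*{Open questions}

For $\lambda=n$, Theorem~\ref{thm:main} gives the exponent $2$, against the exponent $\omega$ of Valiant's algorithm.
We have not been able to close this gap, nor to determine the trade-off for all intermediate lookaheads.
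It is also natural to ask whether the cubic bound holds for commuting weights, such as probabilities attached to input symbols.
Our guards factor out in that setting, so a different hard input would be needed.

\end{document}
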